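\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\Ws}{{:}\phi^2{:}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\title{Local temperature dominates global temperature\\ under a positive curvature condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Wick square of a free scalar field of any mass in a static space-time with complete spatial slices and scalar curvature $R\ge0$. At every point where $R=0$ we prove two sharp bounds: (1) For a curvature coupling $0\le\xi\le\frac16$ the expectation value in any stationary state is at least that in the Minkowski vacuum. For a massless field the Buchholz-Schlemmer local temperature therefore exists. (2) In an ultra-static space-time with $0\le\xi\le\frac18$ the expectation value in the $\beta$-KMS state is at least that in the $\beta$-KMS state of Minkowski space, with equality only in Minkowski space. For a massless field the local temperature is therefore at least the global temperature $\beta^{-1}$. The constants $\frac16$ and $\frac18$ are optimal. This strengthens a theorem of Sanders, who proved the existence of the local temperature in flat regions of spatially compact ultra-static space-times. Both bounds follow from a positive mass theorem for the conformal Laplacian plus a positive constant, which we prove using a coupled pair of spinors.
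\end{abstract}

\section{Introduction to the comparison problem}\label{Sec_Intro}

Let $M=(\mathbb{R}\times\Sigma,\,-N^2(dx^0)^2+h)$ be a connected, four-dimensional, globally hyperbolic static space-time with scalar curvature $R$. We assume throughout that $(\Sigma,h)$ is complete. This is automatic when $M$ is ultra-static, i.e.~when $N\equiv1$. On $M$ we place a free scalar quantum field,
\begin{equation}\label{Eq_KG}
(-\Box+m^2+\xi R)\phi=0,\qquad m\ge0,\quad \xi\ge0.
\end{equation}
We write $\omega^{(\beta)}$ for its standard quasi-free $\beta$-KMS state and $\omega^{(\infty)}$ for its ground state \cite{Sanders2013}. The global temperature of $\omega^{(\beta)}$ is $\beta^{-1}$.

In a Hadamard state $\omega$ the Wick square has the expectation value
\[
\omega(\Ws(y))=\lim_{x\to y}\left(\omega_2(x,y)-H_2(x,y)\right).
\]
Here $H_2$ is the truncated Hadamard parametrix with a fixed length scale, see (\ref{Eq_Hadamard}) below. Any other generally covariant prescription adds a term $c_1R+c_2m^2$ \cite{Hollands+2001}. We denote by $W_{\beta}$, $\beta\in(0,\infty]$, the value of $\omega^{(\beta)}(\Ws)$ in Minkowski space for the same mass. At points with $R(y)=0$ the differences $\omega(\Ws(y))-W_{\beta}$ do not depend on the prescription.

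For $m=0$ one has $W_{\beta}=(12\beta^2)^{-1}$. This led Buchholz and Schlemmer \cite{Buchholz+2007}, building on \cite{Buchholz+2002}, to call
\[
T_{\omega}(y):=\sqrt{12\,\omega(\Ws(y))}
\]
the local temperature of a massless field. It exists only if the radicand is non-negative.

Sanders \cite[Thm.~3.1]{Sanders2017} proved that $T_{\omega}(y)$ exists for all stationary states under the following assumptions: $M$ is ultra-static, $\Sigma$ is compact, $R\ge0$ is non-trivial, $0<\xi<\frac16$ and the metric is flat near $y$. He also treated a class of conformally flat metrics on $\Sigma=\mathbb{R}^3$ \cite[Thm.~4.2]{Sanders2017}. He asked what happens for general non-compact $\Sigma$, at points where the metric is curved, and for massive fields. His results also leave open how the value of $T_{\omega^{(\beta)}}(y)$ compares with $\beta^{-1}$.

Theorem \ref{Thm_main} answers these questions. Assume that $R\ge0$ and $R(y)=0$. For $\xi\le\frac16$ we show that $\omega(\Ws(y))\ge W_{\infty}$ in every stationary state, for any mass and any lapse function. For $\xi\le\frac18$ and ultra-static $M$ we show that $\omega^{(\beta)}(\Ws(y))\ge W_{\beta}$. When $m=0$ this reads
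\begin{equation}\label{Eq_TT}
T_{\omega^{(\beta)}}(y)\ge\beta^{-1},
\end{equation}
and equality at a single point and a single temperature forces $M$ to be Minkowski space.

Following Schoen \cite{Schoen1984}, Sanders uses a Green's function as a conformal factor and applies the positive mass theorem \cite{Schoen+1979,Witten1981}. The massless case of our first bound could also be approached in this way, using the positive mass theorem with arbitrary ends \cite{Lesourd+2021,Cecchini+2021}. The massive case and the inequality (\ref{Eq_TT}) need more, because they involve the conformal Laplacian plus a constant $k^2>0$. The Green's function of this operator produces a metric of \emph{negative} scalar curvature, and it is known that adding a non-negative potential can make the mass negative \cite{Hermann+2014}. Our main tool, theorem \ref{Thm_mass}, says that the constant term of this Green's function is nevertheless bounded below by its Euclidean value, for every $k$.

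The proof is modelled on Witten's \cite{Witten1981}, and it borrows several other ideas. A spinor with a pole was used to bound the mass of the conformal Laplacian in \cite{Ammann+2005}. The weighted Lichnerowicz formula goes back to \cite{Hijazi1986}, and Dirac operators with a potential are used to control arbitrary ends in \cite{Cecchini+2021}. The use of a Green's function as a substitute for the distance is familiar from \cite{Colding2012}. Sharp monotonicity formulae for Green's functions under scalar curvature bounds appear in \cite{Munteanu+2021,Agostiniani+2021} and, for a constant potential tied to a positive lower bound on $R$, in \cite{Manea2026}. These formulae need connected level sets, whereas our argument does not. The new ingredient is a system of two spinors, coupled through the Green's function in such a way that all error terms combine into squares.

In section \ref{Sec_heat} we express the Wick square in terms of heat kernels. Section \ref{Sec_bounds} contains the main results and their proofs. Section \ref{Sec_counter} shows that the assumptions cannot be dropped.

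\section{The Wick square and the heat kernel}\label{Sec_heat}

Let $X$ be a connected, complete Riemannian manifold of dimension $n\in\{3,4\}$ with scalar curvature $R\ge0$. Fix $y\in X$, let $r$ be the distance to $y$, and let $\cK_t$ be the heat kernel of $-\Delta+\xi R$. We use the standard short-time expansion (\cite[Ch.~2]{Berline+}; it localises by finite propagation speed \cite{Cheeger+1982}). For $t\le1$ and $x$ near $y$ it gives
\begin{equation}\label{Eq_heat}
\cK_t(x,y)=\frac{e^{-r^2/4t}}{(4\pi t)^{n/2}}\left(a_0(x)+ta_1(x)\right)+e_t(x),\qquad |e_t|+t^{\frac12}|\nabla e_t|\le C.
\end{equation}
The functions $a_0,a_1$ are smooth, $a_1(y)=(\frac16-\xi)R(y)$, and in normal coordinates
\begin{equation}\label{Eq_a0}
a_0(x)=1+\tfrac{1}{12}\Ric_y(x,x)+O(r^3).
\end{equation}
When $n=4$ we assume in this section that $a_1(y)=0$. We may then define
\begin{equation}\label{Eq_A}
A_X^{\xi}(k):=\int_0^{\infty}e^{-k^2t}\left(\cK_t(y,y)-(4\pi t)^{-\frac n2}\right)dt,\qquad k\ge0.
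\end{equation}
This is finite for $k>0$, and $A^{\xi}_X(0)\in(-\infty,\infty]$. It has three elementary properties.
\begin{enumerate}
\item[(A1)] $A_X^{\xi}(k)$ is non-increasing in $\xi$, because heat kernels decrease when the potential increases.
\item[(A2)] $A_X^{\xi}(k)\to A_X^{\xi}(0)$ as $k\to0$, by monotone convergence for the positive and negative parts of the integrand.
\item[(A3)] Multiplying the metric by a constant $\alpha^2$ changes $A_X^{\xi}(k)$ into $\alpha^{2-n}A_X^{\xi}(\alpha k)$.
\end{enumerate}
Let $G_k:=\int_0^{\infty}e^{-k^2t}\cK_t(\cdot,y)dt>0$ be the minimal Green's function of $-\Delta+\xi R+k^2$, and let $\Gamma_k(r)$ be its counterpart on $\mathbb{R}^n$.

\begin{lemma}\label{Lem_G}
Let $k>0$, or let $k=0$ and assume that $G_0$ is finite away from $y$. Then
\[
G_k=a_0\Gamma_k(r)+A_X^{\xi}(k)+f,\qquad f=O(r^{\frac12}),\quad\nabla f=O(r^{-\frac12}).
\]
\end{lemma}
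\begin{proof*}
Write $G_k-a_0\Gamma_k$ as an integral over $t$ and split it at $t=1$. The function $\int_1^{\infty}e^{-k^2t}\cK_t(\cdot,y)dt$ solves an elliptic equation with the smooth source $e^{-k^2}\cK_1(\cdot,y)$, so it is smooth, and the integral converges locally uniformly by interior estimates. The same holds on $\mathbb{R}^n$. For $t\le1$ we use (\ref{Eq_heat}). The term $e_t$ contributes a $C^1$ function. The term with $a_1$ contributes a Lipschitz function if $n=3$. If $n=4$ it contributes $O(r|\log r|)$ with gradient $O(|\log r|)$, because $a_1(y)=0$. The value of the sum at $y$ is (\ref{Eq_A}).
\end{proof*}

Now let $M$ be as in section \ref{Sec_Intro}, with $R\ge0$. Let $X_{\beta}$ be the manifold with metric $N^2d\tau^2+h$, where $\tau\in\mathbb{R}/\beta\mathbb{Z}$ if $\beta<\infty$ and $\tau\in\mathbb{R}$ if $\beta=\infty$. It has the same scalar curvature as $M$. It is complete, because a curve of finite length projects into a compact subset of $\Sigma$, on which $N$ has a positive lower bound. We identify $\Sigma$ with the slices $x^0=0$ and $\tau=0$.

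For distinct points of $\Sigma$ the two-point distribution $\omega_2^{(\beta)}(x,y)$ equals the Green's function $G_m(x)$ of $X_{\beta}$ \cite{Wald1979,Sanders2013}. Indeed, if we write $N^2$ times the operator in (\ref{Eq_KG}) as $\partial_0^2+Q$, then both are the integral kernel of $\frac12Q^{-\frac12}\coth(\frac{\beta}{2}Q^{\frac12})$ on $L^2(\Sigma,N^{-1}d\mathrm{vol}_h)$. The state $\omega^{(\beta)}$ exists when this Green's function is finite. That is always the case if the non-negative potential $m^2+\xi R$ does not vanish identically. \emph{If $m^2+\xi R\equiv0$, statements about $\omega^{(\beta)}$ presuppose that it exists, and statements about general stationary states presuppose that $\omega^{(\infty)}$ exists.}

\begin{proposition}\label{Prop_Wick}
Let $y\in\Sigma$ with $(\frac16-\xi)R(y)=0$. Then
\begin{equation}\label{Eq_ground}
\omega^{(\infty)}(\Ws(y))-W_{\infty}=A^{\xi}_{X_{\infty}}(m).
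\end{equation}
If $M$ is ultra-static, then moreover
\begin{equation}\label{Eq_thermal}
\omega^{(\beta)}(\Ws(y))-W_{\beta}=
\begin{cases}
\displaystyle\frac{1}{\beta}\sum_{j\in\mathbb{Z}}A^{\xi}_{\Sigma}\left(\sqrt{m^2+(2\pi j/\beta)^2}\right),&\beta<\infty,\\[3ex]
\displaystyle\frac{1}{\pi}\int_0^{\infty}A^{\xi}_{\Sigma}\left(\sqrt{m^2+k^2}\right)dk,&\beta=\infty.
\end{cases}
\end{equation}
\end{proposition}
\begin{proof*}
The slice $\Sigma$ is totally geodesic in $M$ and in $X_{\beta}$, and the two Ricci tensors agree on $T\Sigma$. The leading Hadamard coefficient of $M$ also has the expansion (\ref{Eq_a0}). For $x\in\Sigma$ near $y$ we therefore have
\begin{equation}\label{Eq_Hadamard}
H_2(x,y)=\frac{a_0(x)}{4\pi^2r^2}+\frac{m^2+(\xi-\frac16)R(y)}{16\pi^2}\log\frac{r^2}{\ell^2}+o(1),
\end{equation}
where $\ell$ is the fixed length scale. Under our assumption this is $a_0(x)$ times the Minkowski parametrix, up to $o(1)$. Lemma \ref{Lem_G} now gives $\omega^{(\beta)}(\Ws(y))=W_{\infty}+A^{\xi}_{X_{\beta}}(m)$, which includes (\ref{Eq_ground}).

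In the ultra-static case we subtract the same identity for $\Sigma=\mathbb{R}^3$. The heat kernel of $X_{\beta}$ factorises, so the left-hand side of (\ref{Eq_thermal}) equals
\[
\int_0^{\infty}\Theta_{\beta}(t)e^{-m^2t}\left(\cK^{\Sigma}_t(y,y)-(4\pi t)^{-\frac32}\right)dt,
\]
with $\Theta_{\beta}(t)=\beta^{-1}\sum_je^{-(2\pi j/\beta)^2t}$ and $\Theta_{\infty}(t)=\pi^{-1}\int_0^{\infty}e^{-k^2t}dk$. The negative part of the integrand is integrable, so we may interchange the order of summation and integration.
\end{proof*}

Finally we recall from \cite[Prop.~2.2]{Sanders2017} that the ground state minimises the Wick square: every stationary Hadamard state $\omega$ satisfies
\begin{equation}\label{Eq_min}
\omega(\Ws(y))\ge\omega^{(\infty)}(\Ws(y))
\end{equation}
at every point $y$.

\section{Sharp lower bounds for the local temperature}\label{Sec_bounds}

Our main result is the following.

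\begin{theorem}\label{Thm_main}
Let $M$ be a four-dimensional, globally hyperbolic static space-time with complete slice $(\Sigma,h)$ and scalar curvature $R\ge0$. Consider a free scalar field of mass $m\ge0$ and a point $y\in M$.
\begin{enumerate}
\item[(a)] If $R(y)=0$ and $0\le\xi\le\frac16$, then every stationary Hadamard state satisfies
\[
\omega(\Ws(y))\ge W_{\infty}.
\]
For $m=0$ this means that $T_{\omega}(y)$ exists. For $m>0$ equality can only occur in Minkowski space.
\item[(b)] If $R(y)=0$, $0\le\xi\le\frac18$ and $M$ is ultra-static, then for every $\beta\in(0,\infty]$
\[
\omega^{(\beta)}(\Ws(y))\ge W_{\beta},
\]
with equality if and only if $M$ is Minkowski space. For $m=0$ this means that $T_{\omega^{(\beta)}}(y)\ge\beta^{-1}$.
\item[(c)] If $\xi=\frac16$, then at every point $y$ every stationary Hadamard state satisfies
\[
\omega(\Ws(y))\ge W_{\infty}-\frac{R(y)}{288\pi^2}.
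\]
\end{enumerate}
\end{theorem}

By part (c), the choice $c_1=(288\pi^2)^{-1}$ of renormalisation constant gives the conformally coupled massless field a local temperature everywhere. We will deduce theorem \ref{Thm_main} from a purely Riemannian result. Write $\xi_n:=\frac{n-2}{4(n-1)}$, so that $\xi_3=\frac18$ and $\xi_4=\frac16$.

\begin{theorem}\label{Thm_mass}
Let $X$ be a connected, complete Riemannian spin manifold of dimension $n\in\{3,4\}$ with $R\ge0$. For every $y\in X$ and every $k>0$,
\[
\mathcal{M}:=A^{\xi_n}_X(k)+(n-3)\frac{R(y)}{288\pi^2}\ge0.
\]
Equality holds if and only if $X$ is isometric to $\mathbb{R}^n$.
\end{theorem}

For $n=3$ this says that the Green's function of $-\Delta+\frac18R+k^2$ satisfies
\[
\lim_{x\to y}\left(G_k(x)-\frac{1}{4\pi r}\right)\ge-\frac{k}{4\pi}.
\]
The integrand of (\ref{Eq_A}) need not have a sign. On a round sphere, for example, it is negative for large $t$.

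By (A3) it suffices to prove theorem \ref{Thm_mass} for $k=1$. In section \ref{SSec_model} we extract some weight functions from the Euclidean Green's function. In section \ref{SSec_spinor} we use them to prove a pointwise inequality for pairs of spinors. In section \ref{SSec_mass} we integrate this inequality and find $\mathcal{M}$ as the boundary term at $y$.

\subsection{The Euclidean model}\label{SSec_model}

Let $\gamma_n:=(n-2)|\mathbb{S}^{n-1}|$ and $F:=\gamma_n\Gamma_1$. Thus $F=e^{-r}/r$ for $n=3$ and $F=K_1(r)/r$ for $n=4$, where $K_j$ are the modified Bessel functions. $F$ is a decreasing bijection of $(0,\infty)$, and
\[
F''+\tfrac{n-1}{r}F'=F.
\]
The function $s:=-F'/F$ equals $\frac1r+1$ or $\frac2r+K_0/K_1$, respectively. It satisfies
\begin{equation}\label{Eq_s}
s>\tfrac{n-2}{r},\qquad s'=s^2-\tfrac{n-1}{r}s-1.
\end{equation}
We define
\begin{gather*}
\sigma:=(rs)'F^2=r(F'^2-F^2)+(n-2)FF',\\
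\lambda:=-\frac{r^2s'}{n-1}F^2=-rFF'-\frac{r^2}{n-1}(F'^2-F^2),\qquad
\mu:=\int_r^{\infty}\sigma(t)dt.
\end{gather*}
The definitions and the equation for $F$ give
\begin{equation}\label{Eq_basic}
\sigma+\tfrac{n-1}{r}\lambda=sF^2,\qquad
\sigma'+\tfrac{n-1}{r}\sigma=-2F^2,\qquad
\lambda'+\tfrac{n-3}{r}\lambda=-sF^2.
\end{equation}
Since $\sigma$ and $\lambda$ decay exponentially, it follows that
\begin{equation}\label{Eq_int}
r^{n-1}\sigma=2\int_r^{\infty}t^{n-1}F^2dt,\qquad r^{n-3}\lambda=\int_r^{\infty}t^{n-3}sF^2dt.
\end{equation}
Hence $\sigma,\lambda,\mu$ are positive, $s$ is decreasing and $rs$ is increasing. We also set
\begin{gather*}
p:=\frac{\sigma}{2\lambda},\qquad q:=\frac{\sigma}{2\mu},\qquad c:=\sqrt{pq},\qquad z:=\frac{2F^2}{\sigma},\\
v_1:=p+\frac{n-1}{r},\qquad v_2:=q,\qquad
B_1:=\frac{n}{n-1}q-z+\frac1s,\qquad B_2:=\frac{n}{n-1}p-\frac1s.
\end{gather*}
In these terms (\ref{Eq_basic}) and $\mu'=-\sigma$ read
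\begin{equation}\label{Eq_ode}
z=\frac2s+\frac{n-1}{prs},\qquad\frac{\sigma'}{\sigma}=-\frac{n-1}{r}-z,\qquad
\frac{\lambda'}{2\lambda}=-p-\frac{n-2}{r},\qquad\frac{\mu'}{2\mu}=-q.
\end{equation}

\begin{lemma}\label{Lem_id}
With $\mathcal{N}(v):=v'+\left(\frac{n-1}{r}+\frac1s\right)v-\frac{n-2}{n-1}v^2$ we have
\begin{gather*}
\mathcal{N}(v_1)=pB_2,\qquad\mathcal{N}(v_2)=qB_1,\qquad \frac{c'}{c}+\frac{v_1+v_2}{n-1}=B_1+B_2,\\
\frac{n}{n-1}c^2-\frac{v_1}{s}=pB_1,\qquad\frac{n}{n-1}c^2-\frac{v_2}{s}=qB_2.
\end{gather*}
\end{lemma}
\begin{proof*}
From (\ref{Eq_ode}) we get
\begin{equation}\label{Eq_pq}
\frac{p'}{p}=2p+\frac{n-3}{r}-z,\qquad\frac{q'}{q}=2q-\frac{n-1}{r}-z,\qquad\frac{v_1}{s}=p\left(z-\frac1s\right).
\end{equation}
In particular $c'/c=p+q-\frac1r-z$. In $\mathcal{N}(v_1)$ the multiples of $r^{-2}$ cancel, leaving $\mathcal{N}(v_1)=p'-\frac{n-3}{r}p+\frac{v_1}{s}-\frac{n-2}{n-1}p^2$. Each identity now follows by inserting (\ref{Eq_pq}).
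\end{proof*}

\begin{lemma}\label{Lem_sign}
We have $B_1>0$, $B_2\ge\frac{p}{n-1}$ and $0<v_j\le\frac{n-1}{n-2}s$ for $j=1,2$.
\end{lemma}
\begin{proof*}
The function $t^2/s(t)$ is increasing. Comparing the integrands in (\ref{Eq_int}) therefore gives $\sigma\ge2\lambda/s$, i.e.~$p\ge1/s$. This proves the claim for $B_2$, and by (\ref{Eq_ode}) it yields
\begin{equation}\label{Eq_zup}
z\le\frac2s+\frac{n-1}{r}.
\end{equation}
Next we write
\[
\frac{1}{rz}=\int_1^{\infty}t^{n-1}\frac{F(rt)^2}{F(r)^2}dt,\qquad
\log\frac{F(rt)}{F(r)}=-\int_1^t r\theta\,s(r\theta)\frac{d\theta}{\theta}.
\]
Because $rs$ is increasing, the ratio $F(rt)/F(r)$ decreases with $r$ and is at most $t^{-rs(r)}$. So $rz$ is increasing and $rz\ge2rs-n$. By (\ref{Eq_ode}) the first of these facts implies $\sigma(rt)\le\sigma(r)t^{1-n-rz(r)}$ for $t\ge1$, and hence $\mu\le r\sigma/(n-2+rz)$. Altogether,
\begin{equation}\label{Eq_qlow}
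2q\ge z+\frac{n-2}{r}\ge2s-\frac2r.
\end{equation}
The first inequality in (\ref{Eq_qlow}), followed by (\ref{Eq_zup}), gives
\[
B_1\ge\frac{n-2}{2(n-1)}\left(\frac nr-z\right)+\frac1s\ge\frac{n-2}{2(n-1)r}+\frac{1}{(n-1)s}>0.
\]

To bound $v_2$, note that $(rs)'>0$ is equivalent to $\frac1s<s-\frac{n-2}{r}$. With (\ref{Eq_zup}) and (\ref{Eq_s}) this yields $-\sigma'/\sigma\le2s+\frac2r\le2\frac{n-1}{n-2}s$. As $s$ is decreasing, integration over $(r,\infty)$ gives $\sigma\le2\frac{n-1}{n-2}s\mu$, which is the claim for $v_2$.

To bound $v_1$ we use the identities
\[
\lambda v_1+\mu q=sF^2,\qquad(n-1)\lambda+(n-3)\mu=(n-2)F^2.
\]
The first is contained in (\ref{Eq_basic}). Both sides of the second vanish at infinity and have derivative $-2(n-2)sF^2$. By (\ref{Eq_qlow}) and (\ref{Eq_s}) we have $q\ge\frac{n-3}{n-2}s$, so
$\lambda v_1\le s\left(F^2-\frac{n-3}{n-2}\mu\right)=\frac{n-1}{n-2}s\lambda$.
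\end{proof*}

We will also need the behaviour as $r\to0$. From (\ref{Eq_int}), lemma \ref{Lem_sign}, (\ref{Eq_zup}) and (\ref{Eq_pq}) we read off
\begin{equation}\label{Eq_small}
\begin{gathered}
\lambda\sim\tfrac{n-2}{n-1}r^{4-2n},\qquad\sigma=O(r^{1-n}|\log r|),\qquad\mu=O(r^{2-n}|\log r|),\\
p,\ q,\ p'/p,\ q'/q=O(r^{-1}).
\end{gathered}
\end{equation}

\subsection{An inequality for pairs of spinors}\label{SSec_spinor}

Let $X$ be as in theorem \ref{Thm_mass}. We write $\langle\,,\rangle$ for the real part of the inner product on spinors and $e_i$ for a local orthonormal frame. Clifford multiplication is skew-symmetric with $e_i\cdot e_i=-1$, and $D=\sum e_i\cdot\nabla_i$. Consider the vector fields
\[
L(\psi):=\sum_i\langle\psi,\nabla_i\psi+e_i\cdot D\psi\rangle e_i,\qquad J(\psi,\chi):=\sum_i\langle\psi,e_i\cdot\chi\rangle e_i.
\]
Using the Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14R$ \cite{Lawson+} one finds
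\begin{equation}\label{Eq_divs}
\dv L(\psi)=|\nabla\psi|^2-|D\psi|^2+\tfrac14R|\psi|^2,\qquad
\dv J(\psi,\chi)=\langle\psi,D\chi\rangle-\langle D\psi,\chi\rangle.
\end{equation}

Let $G_1$ be the Green's function of $-\Delta+\xi_nR+1$. For $\epsilon\in[0,1]$ we define a smooth function $b>0$ on $X':=X\setminus\{y\}$ by
\[
F(b)=\gamma_nG_1+\epsilon.
\]
For $X=\mathbb{R}^n$ and $\epsilon=0$ this gives $b=r$. For $\epsilon>0$ the function $b$ is bounded, which is the reason for introducing $\epsilon$. \emph{From now on the functions of section \ref{SSec_model} are evaluated at $b$, unless another argument is shown.} Since $R\ge0$ we have $\Delta F(b)\le(1+\xi_nR)F(b)$ on $X'$. By the chain rule this is equivalent to
\begin{equation}\label{Eq_Db}
\Delta b\ge\left(\frac{n-1}{b}+\frac1s\right)|\nabla b|^2-\frac{1+\xi_nR}{s}.
\end{equation}

Put $Y_j:=v_j\nabla b$. For a pair $\Psi=(\psi_1,\psi_2)$ of spinor fields on $X'$ we define $\cD\Psi=(\cD_1\Psi,\cD_2\Psi)$ and a vector field $Z(\Psi)$ by
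\begin{align*}
\cD_1\Psi&:=D\psi_1-\tfrac{1}{n-1}Y_1\cdot\psi_1-\tfrac{n}{n-1}c\psi_2,\\
\cD_2\Psi&:=D\psi_2-\tfrac{1}{n-1}Y_2\cdot\psi_2+\tfrac{n}{n-1}c\psi_1,\\
Z(\Psi)&:=\sum_{j=1}^2\left(L(\psi_j)+|\psi_j|^2Y_j\right)-2cJ(\psi_1,\psi_2).
\end{align*}
We also write
\begin{gather*}
S_{j,i}:=\nabla_i\psi_j+\langle Y_j,e_i\rangle\psi_j+\tfrac1ne_i\cdot(D\psi_j+Y_j\cdot\psi_j),\\
\Lambda_1:=\sqrt p\,\psi_1-\sqrt q\,\nabla b\cdot\psi_2,\qquad\Lambda_2:=\sqrt q\,\psi_2+\sqrt p\,\nabla b\cdot\psi_1.
\end{gather*}

\begin{proposition}\label{Prop_point}
Every smooth pair $\Psi$ on $X'$ satisfies
\[
\dv Z(\Psi)+\tfrac{n-1}{n}|\cD\Psi|^2\ge\mathcal{Q}(\Psi):=\sum_{j,i}|S_{j,i}|^2+B_1|\Lambda_1|^2+B_2|\Lambda_2|^2\ge0.
\]
\end{proposition}
\begin{proof*}
Expanding the square gives
\[
\sum_i|S_{j,i}|^2=|\nabla\psi_j|^2+2\langle\nabla_{Y_j}\psi_j,\psi_j\rangle+|Y_j|^2|\psi_j|^2-\tfrac1n|D\psi_j+Y_j\cdot\psi_j|^2.
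\]
With $\zeta_j:=D\psi_j-\frac{1}{n-1}Y_j\cdot\psi_j$ we have
\[
\tfrac1n|D\psi_j+Y_j\cdot\psi_j|^2-|D\psi_j|^2=-\tfrac{n-1}{n}|\zeta_j|^2+\tfrac{1}{n-1}|Y_j|^2|\psi_j|^2.
\]
Setting $P_j:=\frac14R+\dv Y_j-\frac{n-2}{n-1}|Y_j|^2$, we conclude from (\ref{Eq_divs}) that
\begin{equation}\label{Eq_one}
\dv\left(L(\psi_j)+|\psi_j|^2Y_j\right)=\sum_i|S_{j,i}|^2-\tfrac{n-1}{n}|\zeta_j|^2+P_j|\psi_j|^2.
\end{equation}
By (\ref{Eq_divs}) and the third identity of lemma \ref{Lem_id},
\begin{equation}\label{Eq_two}
\dv\left(cJ(\psi_1,\psi_2)\right)=c\langle\psi_1,\zeta_2\rangle-c\langle\zeta_1,\psi_2\rangle+c(B_1+B_2)\langle\psi_1,\nabla b\cdot\psi_2\rangle.
\end{equation}
Furthermore,
\begin{equation}\label{Eq_three}
\tfrac{n-1}{n}|\cD\Psi|^2=\tfrac{n-1}{n}\left(|\zeta_1|^2+|\zeta_2|^2\right)
+2c\langle\psi_1,\zeta_2\rangle-2c\langle\zeta_1,\psi_2\rangle+\tfrac{n}{n-1}c^2|\Psi|^2.
\end{equation}
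When we combine (\ref{Eq_one})--(\ref{Eq_three}) all terms containing $\zeta_j$ cancel. Thus $\dv Z+\frac{n-1}{n}|\cD\Psi|^2$ equals
\begin{equation}\label{Eq_sum}
\sum_{j,i}|S_{j,i}|^2+\sum_j\left(P_j+\tfrac{n}{n-1}c^2\right)|\psi_j|^2-2c(B_1+B_2)\langle\psi_1,\nabla b\cdot\psi_2\rangle.
\end{equation}
Because $v_j>0$, inequality (\ref{Eq_Db}) implies
\[
P_j\ge\mathcal{N}(v_j)|\nabla b|^2-\frac{v_j}{s}+\left(\frac14-\frac{\xi_nv_j}{s}\right)R.
\]
The last term is non-negative by lemma \ref{Lem_sign}. Lemma \ref{Lem_id} now yields
\[
P_1+\tfrac{n}{n-1}c^2\ge pB_1+pB_2|\nabla b|^2,\qquad P_2+\tfrac{n}{n-1}c^2\ge qB_2+qB_1|\nabla b|^2.
\]
Inserting these lower bounds into (\ref{Eq_sum}) gives exactly $\mathcal{Q}(\Psi)$, which is non-negative by lemma \ref{Lem_sign}.
\end{proof*}

We will not need to solve the equation $\cD\Psi=0$, because approximate solutions suffice. They are provided by the next lemma, which relies on completeness.

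\begin{lemma}\label{Lem_dense}
For $\epsilon>0$, the image under $\cD$ of the smooth pairs with compact support in $X'$ is dense in $L^2$.
\end{lemma}
\begin{proof*}
Let $\eta=(\eta_1,\eta_2)\in L^2$ be orthogonal to this image. By elliptic regularity $\eta$ is smooth on $X'$, and
\[
D\eta_1+\tfrac{1}{n-1}Y_1\cdot\eta_1+\tfrac{n}{n-1}c\eta_2=0,\qquad
D\eta_2+\tfrac{1}{n-1}Y_2\cdot\eta_2-\tfrac{n}{n-1}c\eta_1=0.
\]
Choose a function $\Omega>0$ on $(0,\infty)$ with $\Omega'/\Omega=(v_1+v_2)/(n-1)$. Then (\ref{Eq_divs}) gives
\begin{equation}\label{Eq_current}
\dv\left(\Omega(b)J(\eta_1,\eta_2)\right)=\tfrac{n}{n-1}c\,\Omega(b)|\eta|^2.
\end{equation}
Since $\Omega'(t)/\Omega(t)\ge1/t$, the ratio $\Omega(t)/t$ is increasing. As $b$ is bounded we get $\Omega(b)\le Cb$. Moreover, $b/r\to1$ at $y$ by lemma \ref{Lem_G}. Hence $\Omega(b)\le C\min(r,1)$.

For small $\delta>0$ take a Lipschitz cut-off function $\chi(r)\ge0$ which equals $1$ on $[2\delta,\delta^{-1}]$ and vanishes outside $[\delta,2\delta^{-1}]$, with $|\chi'|\le\delta^{-1}$ on $[\delta,2\delta]$ and $|\chi'|\le\delta$ elsewhere. It has compact support in $X'$, because $X$ is complete. Testing (\ref{Eq_current}) with $\chi$ gives
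\[
\int\chi\,c\,\Omega(b)|\eta|^2\le C\int_{r<2\delta}|\eta|^2+C\delta\int_X|\eta|^2.
\]
Letting $\delta\to0$ we find $\eta=0$.
\end{proof*}

\subsection{Proof of theorem \ref{Thm_mass}}\label{SSec_mass}

Near $y$ let $\nu:=\nabla r$. Choose a unit spinor at $y$ and extend it by radial parallel transport to a smooth spinor $\psi_0$, so that $\nabla\psi_0=O(r)$. Let $\Psi_0$ be a smooth pair on $X'$ which vanishes outside a small ball and which, near $y$, equals
\[
\Psi_0=\left(\sqrt{\lambda(r)}\,\nu\cdot\psi_0,\ \sqrt{\mu(r)}\,\psi_0\right).
\]

\begin{lemma}\label{Lem_pole}
We have $\cD\Psi_0\in L^2$, and the flux through the geodesic spheres around $y$ satisfies
\[
-\lim_{\delta\to0}\int_{r=\delta}\langle Z(\Psi_0),\nu\rangle=\gamma_n(\gamma_n\mathcal{M}+\epsilon).
\]
\end{lemma}
\begin{proof*}
By lemma \ref{Lem_G} and (\ref{Eq_a0}),
\[
F(b)=F(r)+\kappa+f,\qquad\kappa:=\gamma_nA^{\xi_n}_X(1)+\epsilon+\frac{n-3}{12}\,\frac{\Ric_y(x,x)}{r^2},
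\]
with $f=O(r^{\frac12})$ and $\nabla f=O(r^{-\frac12})$. Note that $\partial_r\kappa=0$ and $\nabla\kappa=O(r^{-1})$. We have $F'(r)=-(n-2)r^{1-n}(1+O(r))$ and $F''(r)/F'(r)=-\frac{n-1}{r}(1+O(r))$. The mean value theorem therefore gives
\[
\frac br=1-\frac{\kappa r^{n-2}}{n-2}+O(r^{n-\frac32}),\qquad
\frac{F'(b)}{F'(r)}=1+\frac{n-1}{n-2}\kappa r^{n-2}+O(r^{n-\frac32}).
\]
From $F'(b)\nabla b=F'(r)\nu+\nabla\kappa+\nabla f$ we then obtain
\begin{equation}\label{Eq_b}
\nabla b=\nu+O(r^{n-2}),\qquad\partial_r\log b=\frac1r-\kappa r^{n-3}+O(r^{n-\frac52}).
\end{equation}
By (\ref{Eq_small}), the values of $p,q,c,v_1,v_2$ at $b$ and at $r$ differ by factors $1+O(r^{n-2})$. The mean curvature of the geodesic spheres is $H=\frac{n-1}{r}-\frac r3\Ric(\nu,\nu)+O(r^2)$, and $D(\nu\cdot\psi_0)=-H\psi_0+O(r)$.

Suppose that in $\cD\Psi_0$ we replace $b$ by $r$, $H$ by $\frac{n-1}{r}$ and $\nabla\psi_0$ by $0$. By (\ref{Eq_ode}) the two components become
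\[
\tfrac{n}{n-1}\left(p\sqrt{\lambda}-c\sqrt{\mu}\right)\psi_0,\qquad\tfrac{n}{n-1}\left(c\sqrt{\lambda}-q\sqrt{\mu}\right)\nu\cdot\psi_0,
\]
evaluated at $r$. Both vanish, because $p\lambda=q\mu$. The error made by these replacements is $O(r+r^{n-3})|\Psi_0|=O(r^{-1})$, since $|\Psi_0|=O(r^{2-n})$. Hence $\cD\Psi_0\in L^2$.

To compute the flux, note that $\langle L(\psi),\nu\rangle=\sum_a\langle\psi,\nu\cdot e_a\cdot\nabla_a\psi\rangle$, where the sum runs over a frame tangent to the sphere. With $L_0:=\langle L(\psi_0),\nu\rangle=O(r)$ this gives $\langle L(\nu\cdot\psi_0),\nu\rangle=-H-L_0$. Therefore
\begin{align*}
\langle Z(\Psi_0),\nu\rangle={}&\lambda(r)\left((n-1)\partial_r\log b-H-L_0\right)+\mu(r)L_0\\
&+\left(\lambda(r)p(b)+\mu(r)q(b)\right)\partial_rb-2c(b)\sqrt{\lambda(r)\mu(r)}.
\end{align*}
The second line is $O(\sigma(r)r^{n-2})$, because $\lambda p=\mu q=c\sqrt{\lambda\mu}=\frac12\sigma$. From (\ref{Eq_small}) and (\ref{Eq_b}) we get
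\[
\langle Z(\Psi_0),\nu\rangle=\lambda(r)\left(\tfrac{n-1}{r}-H-L_0-(n-1)\kappa r^{n-3}\right)+o(r^{1-n}).
\]
The average of $\frac{n-1}{r}-H$ over the sphere is $\frac{r}{3n}R(y)+O(r^2)$. By (\ref{Eq_divs}) and the divergence theorem, the average of $L_0$ is $\frac{r}{4n}R(y)+O(r^2)$. These terms contribute to the limit only if $n=4$. The average of $\kappa$ tends to $\gamma_nA_X^{\xi_n}(1)+\epsilon+\frac{n-3}{48}R(y)$. Since $\lambda(r)\sim\frac{n-2}{n-1}r^{4-2n}$, minus the flux tends to
\[
\gamma_n\left(\gamma_nA_X^{\xi_n}(1)+\epsilon+(n-3)\left(\tfrac{1}{48}-\tfrac{1}{144}\right)R(y)\right).
\]
This is the claim, because $\frac1{48}-\frac1{144}=\frac1{72}$ and $\gamma_4=4\pi^2$.
\end{proof*}

We can now prove theorem \ref{Thm_mass}.
\begin{proof*}
Let $\epsilon>0$ and $\Psi=\Psi_0+\Phi$, where $\Phi$ is smooth with compact support in $X'$. We integrate the inequality of proposition \ref{Prop_point} over $\{r>\delta\}$ and let $\delta\to0$. By lemma \ref{Lem_pole},
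\begin{equation}\label{Eq_main}
0\le\int_X\mathcal{Q}(\Psi)\le\tfrac{n-1}{n}\int_X|\cD\Psi|^2+\gamma_n(\gamma_n\mathcal{M}+\epsilon).
\end{equation}
By lemma \ref{Lem_dense} we can choose $\Phi$ such that $\int|\cD\Psi|^2\le\epsilon$. Letting $\epsilon\to0$ proves that $\mathcal{M}\ge0$.

Clearly $\mathcal{M}=0$ for $\mathbb{R}^n$. Conversely, assume $\mathcal{M}=0$ and consider the pairs $\Psi$ just chosen, suppressing their dependence on $\epsilon$. By (\ref{Eq_main}), $\cD\Psi$, $S_{j,i}$ and $\sqrt{B_j}\Lambda_j$ tend to $0$ in $L^2(X)$ as $\epsilon\to0$. Writing $b_i:=\langle\nabla b,e_i\rangle$, the definitions can be rearranged as
\begin{align}
\nabla_i\psi_1+v_1b_i\psi_1+\tfrac1be_i\cdot\nabla b\cdot\psi_1&=S_{1,i}-e_i\cdot\left(\tfrac1n\cD_1\Psi+\tfrac{\sqrt p}{n-1}\Lambda_2\right),\label{Eq_r1}\\
\nabla_i\psi_2+qb_i\psi_2&=S_{2,i}-e_i\cdot\left(\tfrac1n\cD_2\Psi-\tfrac{\sqrt q}{n-1}\Lambda_1\right).\label{Eq_r2}
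\end{align}
The right-hand side of (\ref{Eq_r2}) tends to $0$ in $L^2_{\mathrm{loc}}(X')$. The right-hand side of (\ref{Eq_r1}) tends to $0$ in $L^2(X)$, because $p\le(n-1)B_2$.

We first show that $\Psi$ does not degenerate. Let $w:=|\psi_1|/\sqrt{\lambda(b)}$. For each $\epsilon$ we have $w(x)\to1$ as $x\to y$. Taking the inner product of (\ref{Eq_r1}) with $\psi_1$ and using $v_1-\frac1b=-\frac{\lambda'}{2\lambda}$ we find that $\int\lambda(b)|\nabla w|^2\to0$. Near $y$ we have $\lambda(b)\ge C^{-1}r^{4-2n}$, uniformly in $\epsilon$. For a small fixed $\delta$, the Cauchy-Schwarz inequality along radial geodesics then gives
\[
\int_{r<\delta}|w-1|^2\le C\int_0^{\delta}t^{n-3}dt\int_X\lambda(b)|\nabla w|^2\to0.
\]
As $X'$ is connected, the Poincar\'e inequality shows that $w\to1$ in $L^2_{\mathrm{loc}}(X')$.

Thus $\psi_1$ is bounded in $L^2_{\mathrm{loc}}(X')$, and so is $\psi_2$, because $\Lambda_2\to0$. By (\ref{Eq_r1},\ref{Eq_r2}), $\Psi$ is bounded in $H^1_{\mathrm{loc}}(X')$. A subsequence converges weakly in $H^1_{\mathrm{loc}}$ and strongly in $L^2_{\mathrm{loc}}$. With $b$ taken at $\epsilon=0$, the limit satisfies $|\psi_1|^2=\lambda$ and $\Lambda_1=\Lambda_2=0$, and it solves (\ref{Eq_r1},\ref{Eq_r2}) with vanishing right-hand sides.

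By (\ref{Eq_r2}) the spinor $\varphi:=\psi_2/\sqrt{\mu}$ is parallel. From $\Lambda_1=0$ we get $\psi_1=\sqrt{\lambda}\,\nabla b\cdot\varphi$, so $\varphi\not=0$. Then $\Lambda_2=0$ gives $|\nabla b|=1$, and (\ref{Eq_r1}) becomes $\nabla_i(b\nabla b)\cdot\varphi=e_i\cdot\varphi$. So the Hessian of $\frac12b^2$ equals the metric on $X'$. This function is bounded near $y$ and has constant Laplacian, so it extends smoothly to $X$. A complete manifold carrying a function whose Hessian is the metric is isometric to $\mathbb{R}^n$ \cite{Tashiro1965}.
\end{proof*}

\subsection{Proof of theorem \ref{Thm_main}}

\begin{proof*}
By time translation invariance we may take $y\in\Sigma$. If $\Sigma$ is orientable, then it is parallelisable, so theorem \ref{Thm_mass} applies to $\Sigma$ and to $X_{\infty}$. If not, we apply it to their orientable double covers. If $y_1,y_2$ are the lifts of $y$, the heat kernel $\tilde{\cK}_t$ of the cover satisfies
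\[
\cK_t(y,y)=\tilde{\cK}_t(y_1,y_1)+\tilde{\cK}_t(y_1,y_2)>\tilde{\cK}_t(y_1,y_1).
\]
The inequality of theorem \ref{Thm_mass} is then strict for $\Sigma$ and $X_{\infty}$. In both cases (A2) extends the weak inequality to $k=0$. For all $k\ge0$ we thus have
\[
A^{1/8}_{\Sigma}(k)\ge0,\qquad A^{1/6}_{X_{\infty}}(k)\ge-\frac{R(y)}{288\pi^2}.
\]

The second inequality, (\ref{Eq_ground}) and (\ref{Eq_min}) prove (c). Together with (A1) they prove the inequality in (a). If equality holds in (a) and $m>0$, then $A^{1/6}_{X_{\infty}}(m)=0$, so $X_{\infty}$ is isometric to $\mathbb{R}^4$. The complete, totally geodesic hypersurface $\Sigma$ is then a hyperplane. Flatness also implies that the Hessian of $N$ vanishes, so the positive function $N$ is constant and $M$ is Minkowski space.

In case (b), the first inequality and (A1) show that every term on the right-hand side of (\ref{Eq_thermal}) is non-negative. If equality holds, then $A_{\Sigma}^{1/8}(k)=0$ for some $k>0$, so $\Sigma$ is isometric to $\mathbb{R}^3$.
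\end{proof*}

\section{Counter-examples}\label{Sec_counter}

Three assumptions of theorem \ref{Thm_main} are already known to be needed \cite[Sec.~4]{Sanders2017}. The Wick square is unbounded below on non-stationary states. It can be negative in a ground state if $R<0$ somewhere. It is also negative in the ground state of the Rindler wedge, which is flat but has incomplete slices. We now address the remaining assumptions.

\subsection{Larger curvature couplings}\label{SSec_xi}

\begin{proposition}\label{Prop_sharp}
Let $m\ge0$. The inequality in theorem \ref{Thm_main}(b) fails for every $\xi>\frac18$, and the one in (a) fails for every $\xi>\frac16$. The counter-examples are ultra-static, with $\Sigma$ diffeomorphic to $\mathbb{R}^3$, $R\ge0$ and a metric which is flat near $y$.
\end{proposition}
\begin{proof*}
Like \cite{Sanders2017} we use the Newtonian potential of a shell. Let $\rho\ge0$ be a non-trivial radial function in $C_0^{\infty}(\mathbb{R}^3\setminus\{0\})$ and set
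\[
U(x):=\int\rho(x')\left(\frac{1}{|x-x'|}-\frac{1}{|x'|}\right)dx'.
\]
Then $U$ is bounded, it vanishes near $y=0$, and $-\Delta U=4\pi\rho$. Let $u:=1+\varepsilon U>0$, with $\varepsilon>0$ so small that $u^4\ge\frac14$. The metric $h_{ij}=u^4\delta_{ij}$ is complete and has $R=32\pi\varepsilon\rho u^{-5}\ge0$. By conformal covariance,
\begin{gather*}
-\Delta_h+\xi R+k^2=u^{-5}(-\Delta+k^2+V_k)u,\\
V_k:=4\pi(8\xi-1)\varepsilon\rho u^{-1}+k^2(u^4-1).
\end{gather*}
Assume $\xi>\frac18$. Then $k^2+V_k\ge\frac14k^2$, so the Green's function $\tilde{G}_k$ of $-\Delta+k^2+V_k$ with pole at $0$ satisfies $0<\tilde{G}_k\le\Gamma_{k/2}$. The resolvent identity $\tilde{G}_k=\Gamma_k-\Gamma_k*(V_k\tilde{G}_k)$ and lemma \ref{Lem_G} give
\begin{equation}\label{Eq_Born}
A^{\xi}_{\Sigma}(k)=-\int V_k\Gamma_k\tilde{G}_k\,dx.
\end{equation}
Hence $A_{\Sigma}^{\xi}(0)<0$, and $A_{\Sigma}^{\xi}(k)$ decays exponentially as $k\to\infty$. By (A2) and (A3) we may rescale $h$ by a constant so that $A_{\Sigma}^{\xi}(m)<0$. Equation (\ref{Eq_thermal}) then yields
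\[
\lim_{\beta\to0}\beta\left(\omega^{(\beta)}(\Ws(y))-W_{\beta}\right)=A_{\Sigma}^{\xi}(m)<0,
\]
so (b) fails at high temperatures.

Now let $\xi>\frac16$ and return to the unscaled metric. As $\varepsilon\to0$ the resolvent identity shows that $\tilde{G}_k\to\Gamma_k$ pointwise. Moreover, $|V_k|\le C\varepsilon(\rho+k^2)$ and $V_k$ vanishes on a fixed ball around $0$. We may therefore apply dominated convergence in (\ref{Eq_Born}) and in $A^{\xi}_{X_{\infty}}(0)=\frac1\pi\int_0^{\infty}A^{\xi}_{\Sigma}(k)dk$:
\begin{align*}
\lim_{\varepsilon\to0}\varepsilon^{-1}A^{\xi}_{X_{\infty}}(0)
&=-\frac1\pi\int_0^{\infty}\!\!\int\left(4\pi(8\xi-1)\rho+4k^2U\right)\frac{e^{-2k|x|}}{16\pi^2|x|^2}\,dx\,dk\\
&=-\frac{1}{16\pi^3}\int\left(\frac{2\pi(8\xi-1)\rho}{|x|^3}+\frac{U}{|x|^5}\right)dx
=-\frac{\xi-\frac16}{\pi^2}\int\frac{\rho}{|x|^3}dx.
\end{align*}
In the last step we integrated by parts, using $\Delta|x|^{-3}=6|x|^{-5}$. So $A^{\xi}_{X_{\infty}}(0)<0$ for small $\varepsilon$. After a rescaling we have $A^{\xi}_{X_{\infty}}(m)<0$, and by (\ref{Eq_ground}) the ground state violates (a).
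\end{proof*}

The factor $\xi-\frac16$ is familiar from weak field computations of the vacuum polarisation around stars \cite{Satz+2005}.

\subsection{A non-constant lapse function}

Part (b) does not extend to static space-times for any value of $\xi$, even if $N\equiv1$ near $y$. Take $m=0$ and the metric $h$ of section \ref{SSec_xi}, with scalar curvature $R$. Let $N$ be the radial solution of $\Delta_hN=\frac16RN$ which equals $1$ near the origin. It is non-decreasing in $|x|$, so $N\ge1$. The static metric $N^2(-(dx^0)^2+h)$ is globally hyperbolic, it has complete slices, and its scalar curvature vanishes. The massless field on it is therefore conformally coupled, whatever the value of $\xi$.

By conformal covariance, its KMS two-point distributions agree near $y$ with those of the conformally coupled field for $-(dx^0)^2+h$. The two metrics also agree near $y$. Since $\frac16>\frac18$, the proof of proposition \ref{Prop_sharp} gives $T_{\omega^{(\beta)}}(y)<\beta^{-1}$ for small $\beta$.

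\subsection{Points of positive scalar curvature}

Let $M$ be the Einstein static universe of radius $a$, so $R=6a^{-2}$, and let $m=0$. For $\xi=\frac16$ the ground state has $\omega_2^{(\infty)}(x,y)=\left(16\pi^2a^2\sin^2\frac{r}{2a}\right)^{-1}$ on $\Sigma$. From (\ref{Eq_a0},\ref{Eq_Hadamard}) we find
\[
\omega^{(\infty)}(\Ws)=-\frac{1}{48\pi^2a^2}=-\frac{R}{288\pi^2},
\]
so the constant in (c) is optimal. For $0<\xi<\frac16$, scaling and (\ref{Eq_Hadamard}) give
\[
a^2\,\omega^{(\infty)}(\Ws)=C_{\xi}+\frac{3}{4\pi^2}\left(\frac16-\xi\right)\log\frac{a}{\ell},
\]
where $C_{\xi}$ is independent of $a$. This tends to $-\infty$ as $a\to0$. No choice of the renormalisation constant $c_1$ can therefore remove the condition $R(y)=0$ from (a) or (b).

\section{Discussion}\label{Sec_discussion}

Among static space-times with complete slices and $R\ge0$, Minkowski space minimises the ground state value of the Wick square at points where $R=0$, provided that $0\le\xi\le\frac16$. Acceleration of the static observers is thus no obstruction to the existence of a local temperature, as long as the slices are complete. For example, a perfect fluid with energy density $\varrho$ and pressure $P$ has $R=8\pi(\varrho-3P)$. Theorem \ref{Thm_main}(a) then applies at every point outside a static star with $\varrho\ge3P$, without any weak field approximation.

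In the ultra-static case with $0\le\xi\le\frac18$ the global temperature is a sharp lower bound for the local one. The two thresholds are the conformal couplings in four and in three dimensions. The second one appears because the term $j=0$ in (\ref{Eq_thermal}), which is a purely spatial quantity, dominates the difference from Minkowski space at high temperatures.

Our method needs a Riemannian section, so it says nothing about stationary space-times with rotation. We do not know whether some energy condition on the background ensures the existence of the local temperature in that case.

\end{document}
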